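\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\pt}{\partial_t}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1}.}

\begin{document}
\title[A maximum principle for heat conduction with memory]{A maximum principle and smooth attractors for Coleman--Gurtin equations with two memory kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

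\begin{abstract}
We study semilinear heat conduction with memory under dynamic boundary conditions, with unrelated kernels in the interior and on the boundary. These equations have no comparison principle. We prove that convexity of the kernels nevertheless gives a maximum principle up to a constant: for zero initial data, the supremum of the temperature is at most a multiple of the supremum of the heat supply. The factor is independent of time and of the monotone nonlinearities. The space dimension and the growth of the nonlinearities are arbitrary, and the kernels need no decay beyond summability. We also answer a regularity question of Gal and Shomberg, show that every solution of finite energy approaches a fixed set of bounded strong states, and characterize the kernels for which an attractor exists. The attractor is then finite dimensional and regular. The results extend to the Dirichlet problem with a merely measurable conductivity.
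\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of Coleman and Gurtin \cite{CG} lets the heat flux depend on the past of the temperature gradient as well as on its present value. For a homogeneous conductor filling a bounded domain $\Omega\subset\R^d$, it leads to
\begin{equation}\label{cg}
\pt u-\Delta u-\int_0^\infty k(s)\Delta u(t-s)\,ds+f(u)=0,
\end{equation}
where the kernel $k$ is customarily bounded, convex, nonincreasing and summable. In the history space of Dafermos \cite{Daf}, equation \eqref{cg} generates a dynamical system whose long-time behavior has been studied extensively; see \cite{CDGP,CM,CMP,CPS,GPM} and their references.

When $k=0$, the maximum principle bounds solutions uniformly in time. After that, neither the dimension nor the growth of $f$ plays any role. Memory destroys the order structure behind this argument. For instance, if $f=0$ and $k(s)=k_0e^{-s}$ with $k_0$ large, the solution issuing from the first Dirichlet eigenfunction with zero past changes sign. For log-convex kernels some positivity survives, because the resolvent kernel is nonnegative \cite{GLS}, but this fails for general convex kernels.

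The regularity theory of attractors for \eqref{cg} has therefore relied on Sobolev embeddings, which restrict the growth or the dimension. Chekroun, Di Plinio, Glatt-Holtz and Pata \cite{CDGP} construct regular exponential attractors for $d=3$ and $f$ of at most quintic growth (see also \cite{CMP}). Di Plinio \cite{DP} recently treated polynomial $f$ and rough conductivities for $d=2$. His exponential attractors require the Beltrami coefficient of the conductivity to lie in $W^{1,2}$. These works assume exponentially decaying kernels.

Gal and Shomberg \cite{GS} derived a model in which the boundary $\Gamma=\partial\Omega$ stores and conducts heat and has a memory of its own. Up to a normalization of the kernels, it consists of
\begin{equation}\label{bulk}
\pt u-\omega\Delta u+\omega\int_0^\infty k_\Omega(s)(-\Delta+\alpha)u(t-s)\,ds+f(u)=0
\end{equation}
in $\Omega\times(0,\infty)$ and, on $\Gamma\times(0,\infty)$,
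\begin{align}\label{bdry}
&\pt u-\nu\Delta_\Gamma u+\omega\partial_nu+\omega\int_0^\infty k_\Omega(s)\partial_nu(t-s)\,ds\\
&\qquad+\nu\int_0^\infty k_\Gamma(s)(-\Delta_\Gamma+\beta)u(t-s)\,ds+g(u)=0.\notag
\end{align}
For $d=3$ they obtained weak solutions, and strong solutions when the two kernels are equal. Their final remark leaves open whether $H^2$ regularity persists when $k_\Omega\neq k_\Gamma$. Shomberg later constructed exponential attractors for equal kernels \cite{Sh1}. For different kernels he obtained one in a topology weaker than that of the energy space, for cubic $f$ and under a restriction on the size of $k_\Gamma(0)$ \cite{Sh2}.

Our purpose is to show that a maximum principle is available after all, and to draw its consequences. We allow any $d\ge2$, any pair of kernels of the above class, and any $f,g\in C^1(\R)$ whose derivatives are bounded below. We prove the following.

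\begin{itemize}
\item Let a heat supply $H$ be added to \eqref{bulk}--\eqref{bdry}, and let the initial data vanish. If $f(s)-\alpha\omega s$ and $g(s)-\beta\nu s$ are nondecreasing and vanish at $0$, then
\[
\sup_{\overline\Omega\times(0,T)}|u|\le C\sup_{\overline\Omega\times(0,T)}|H|,
\]
with $C$ independent of $T$, $f$ and $g$. Without monotonicity, the same bound holds with the $L^2$ norm of $u$ added on the right (Theorem \ref{t:max}).

\item Bounded $H^2$ data give global $H^2$ solutions, whether or not the kernels agree (Theorem \ref{t:wp}). For smooth boundaries this answers the question in \cite{GS}.

\item Under the usual dissipativity condition, and however slowly the summable kernels decay, the temperature of every finite-energy solution approaches a fixed bounded subset of $L^\infty\cap H^2$ (Theorem \ref{t:asym}).

\item A global attractor exists in the energy space if and only if both kernels satisfy the fading condition \eqref{fade}. It is then contained in a regular exponential attractor, and it consists of $C^\infty$ functions if $f$ and $g$ are smooth (Theorem \ref{t:attr}).

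\item The maximum principle and the regular exponential attractor carry over to \eqref{cg} with Dirichlet conditions and a bounded measurable conductivity (Theorem \ref{t:dir}).
\end{itemize}

The idea is to regard $u$ as a function of $x$ with values in a space of functions of time. For each convex kernel $k$ we write down a scalar product $[\cdot,\cdot]$ on that space such that $[y+k*y,\phi(y)]\ge0$ for \emph{every} nondecreasing $\phi$ with $\phi(0)=0$. The function $x\mapsto[u+k*u,u+k*u]$ is then a subsolution of a linear elliptic equation in which the nonlinearity does not appear. Positivity of this type is the basis of the multiplier method of Zames and Falb \cite{ZF} and of Willems and Brockett \cite{WB} in control theory, and the last step of Lemma \ref{l:key} is their argument. What is needed here is a multiplier equal to $I+k*$ followed by a \emph{symmetric} positive operator, since only then does the diffusion term become a Laplacian. Its construction, and the coupling of the two scalar products across $\Gamma$, are the main new points.

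Section \ref{s:setup} sets up the problem, and Section \ref{s:kernels} contains the inequalities for convex kernels. Well-posedness is treated in Section \ref{s:wp} and the maximum principle in Section \ref{s:max}. Section \ref{s:attr} is devoted to the long-time behavior, and Section \ref{s:dir} to the Dirichlet problem.

\section{History formulation and functional framework}\label{s:setup}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain with $C^\infty$ boundary, and let $\omega,\nu,\alpha,\beta>0$. The index $S$ always ranges over $\{\Omega,\Gamma\}$, and $Q$ denotes a generic increasing function. We assume that
\begin{equation}\label{K}
k_S(s)=\int_s^\infty\mu_S(y)\,dy,\quad \mu_S\ge0\text{ nonincreasing},\quad\int_0^\infty(1+s)\mu_S(s)\,ds<\infty .
\end{equation}
Equivalently, $k_S$ is bounded, convex, nonincreasing and summable. We take $\mu_S$ right continuous, extend all kernels by zero to $s<0$, and put $\kappa_S=\|k_S\|_{L^1}$. The nonlinearities $f,g\in C^1(\R)$ enter through
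\[
F(u,v)=(F_\Omega(u),F_\Gamma(v))=(f(u)-\alpha\omega u,\;g(v)-\beta\nu v),
\]
and we assume that, for some $\ell\ge0$,
\begin{equation}\label{F}
F_S'\ge-\ell .
\end{equation}
This is the uniqueness hypothesis of \cite{GS}. Conditions \eqref{K} and \eqref{F} are in force throughout.

Write $K_Sy=y+k_S*y$, where $(k*y)(t)=\int_0^\infty k(s)y(t-s)\,ds$ and functions given for $t>0$ are extended by zero. The Laplace transforms of the kernels satisfy
\begin{equation}\label{phase}
\operatorname{Re}\hat k_S(\lambda)\ge0\quad(\operatorname{Re}\lambda\ge0),\qquad \sigma\operatorname{Im}\hat k_S(\mathrm i\sigma)\le0\quad(\sigma\in\R).
\end{equation}
Indeed, on the imaginary axis this is a direct computation for $(\tau-s)_+$, and $k_S$ is a positive superposition of such functions. For $\operatorname{Re}\lambda>0$ the same applies to $e^{-s\operatorname{Re}\lambda}k_S(s)$. By the Paley--Wiener theorem \cite[Chapter 2]{GLS}, $K_S^{-1}y=y-r_S*y$ for some $r_S\in L^1(\R_+)$.

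As in \cite{GS}, let $\X^p=L^p(\Omega)\times L^p(\Gamma)$ and
\[
\V^m=\{U=(u,v)\in H^m(\Omega)\times H^m(\Gamma):v=\tr u\},\qquad \V^{-1}=(\V^1)^*.
\]
Elements of $L^p(0,T;\X^\infty)$ are understood as jointly measurable functions. The forms
\[
a_\Omega(u,\phi)=\omega\int_\Omega(\nabla u\cdot\nabla\phi+\alpha u\phi),\qquad
a_\Gamma(v,\phi)=\nu\int_\Gamma(\nabla_\Gamma v\cdot\nabla_\Gamma\phi+\beta v\phi)
\]
define operators $\A_S:H^1(S)\to\V^{-1}$. Their sum is the scalar product of $\V^1$, and $\A=\A_\Omega+\A_\Gamma$ is the Wentzell Laplacian. We use two standard facts about it.

First, $\A$ is positive and self-adjoint in $\X^2$, with compact resolvent and domain $\V^2$. Moreover, $\A U\in H^m(\Omega)\times H^m(\Gamma)$ implies $U\in\V^{m+2}$; see \cite[Section 3]{GS}.

Second, $a_\Omega+a_\Gamma$ is a Dirichlet form and $\V^1\subset\X^p$ for some $p>2$. Hence $e^{-t\A}$ preserves positivity, is a contraction on $\X^\infty$, and maps $\X^2$ boundedly into $\X^\infty$ for $t>0$ \cite[Sections 1.3 and 2.4]{Dav}.

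We denote the eigenvalues of $\A$ by $\lambda_1\le\lambda_2\le\cdots$, and the projection onto the first $N$ eigenfunctions by $P_N$. It is bounded from $\X^2$ into $\X^\infty\cap\V^2$.

Let $\M^m$ be the space of pairs
\[
\Phi=(\eta,\xi)\in L^2_{\mu_\Omega}(\R_+;H^m(\Omega))\times L^2_{\mu_\Gamma}(\R_+;H^m(\Gamma))
\]
such that $\xi(s)=\tr\eta(s)$ for almost every $s$ with $\mu_\Omega(s)\mu_\Gamma(s)>0$. For $m=1$ we use the norms given by $a_\Omega$ and $a_\Gamma$. The energy space is $\HH=\X^2\times\M^1$.

\smallskip\noindent\textbf{Problem P}. Given $z=(U_0,\Phi_0)\in\HH$ and a heat supply $H$, find $U=(u,v)$ and $\Phi^t=(\eta^t,\xi^t)$ with $U(0)=U_0$ and
\begin{gather}
\pt U+\A U+\int_0^\infty\big(\mu_\Omega(s)\A_\Omega\eta^t(s)+\mu_\Gamma(s)\A_\Gamma\xi^t(s)\big)ds+F(U)=H,\label{P}\\
\Phi^t(s)=\int_0^{\min\{s,t\}}U(t-y)\,dy+\mathbf 1_{\{s>t\}}\Phi_0(s-t).\label{rep}
\end{gather}

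For $H=0$ this is the problem of \cite{GS}, with the transport equation for the history solved explicitly.

The next lemma handles the mismatch between the kernels. Let $\mathrm E\xi$ be the solution of $(-\Delta+\alpha)u=0$ with trace $\xi$, identified with the pair $(\mathrm E\xi,\xi)$. Put
\[
\Lambda=\omega\partial_n\mathrm E,\qquad \mathrm C=\nu(-\Delta_\Gamma+\beta),\qquad \mathrm J=(\mathrm C+\Lambda)^{-1}\Lambda .
\]
The Dirichlet-to-Neumann map $\Lambda$ is a positive pseudodifferential operator of order one \cite[Chapter 7]{Tay}, so $\mathrm J$ has order $-1$. Thus $\mathrm J$ maps $H^s(\Gamma)$ into $H^{s+1}(\Gamma)$. Its kernel is integrable in each variable, uniformly in the other, so it is also bounded on $L^\infty(\Gamma)$.

\begin{lemma}\label{l:L}
The operator $\mathrm L_S=\A^{-1}\A_S$ is bounded from $H^m(S)$ into $\V^m$ for $m\ge1$, and $\|\mathrm L_S\phi\|_{\X^\infty}\le C\|\phi\|_{L^\infty(S)}$. The operator $\mathrm L(u,v)=\mathrm E(I-\mathrm J)v$ is bounded on $\X^\infty$, on $\V^m$ for $m\ge1$, and on $H^m(\Omega)\times H^m(\Gamma)$ for $m\ge0$. It satisfies $\A_\Gamma U=\A\mathrm LU$ for $U\in\V^1$.
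\end{lemma}

\begin{proof}
Green's formula gives $a_\Omega(\mathrm E\xi,\phi)=\langle\Lambda\xi,\tr\phi\rangle$. It follows that
\[
\mathrm L_\Gamma\xi=\mathrm E(I-\mathrm J)\xi,\qquad \mathrm L_\Omega\eta=\eta-\mathrm E(I-\mathrm J)\tr\eta .
\]
The trace of the last function is $\mathrm J\tr\eta$. It remains to recall that $\mathrm E$ maps $H^s(\Gamma)$ into $H^{s+1/2}(\Omega)$ and does not increase the supremum norm.
\end{proof}

Inserting \eqref{rep} into \eqref{P} gives
\begin{equation}\label{V}
\pt U+\A_\Omega K_\Omega u+\A_\Gamma K_\Gamma v+F(U)=H-\A Z,
\end{equation}
where
\[
Z(t)=\int_0^\infty\big(\mu_\Omega(t+s)\mathrm L_\Omega\eta_0(s)+\mu_\Gamma(t+s)\mathrm L_\Gamma\xi_0(s)\big)ds .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{Z1}
\|Z(t)\|_{\V^1}^2\le C\big(k_\Omega(t)+k_\Gamma(t)\big)\|\Phi_0\|_{\M^1}^2 .
\end{equation}
Write $\mu_S(t+s)$ as the integral of the measure $-d\mu_S$ over $(t+s,\infty)$ and apply Fubini's theorem. For $E=\V^m$ or $E=\X^\infty$ this yields
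\begin{equation}\label{Z2}
\sup_{t\ge0}\|Z(t)\|_E+\int_0^\infty\|Z'\|_E\,dt\le2\int_0^\infty\big(\mu_\Omega\|\mathrm L_\Omega\eta_0\|_E+\mu_\Gamma\|\mathrm L_\Gamma\xi_0\|_E\big)ds .
\end{equation}

Finally, in the spirit of MacCamy's transformation \cite{Mac}, we set
\[
\K(s)=k_\Omega(s)I+(k_\Gamma(s)-k_\Omega(s))\mathrm L,\qquad \zeta=\K*U+Z,\qquad W=U+\zeta .
\]
Then \eqref{V} reads $\pt U+\A W+F(U)=H$, or equivalently
\begin{equation}\label{W}
\pt W+\A W+F(W-\zeta)=H+\pt\zeta,\qquad \pt\zeta=\K(0)U+\K'*U+Z' .
\end{equation}

\begin{lemma}\label{l:inv}
Let $\mathcal Y$ stand for $L^\infty$ or for the uniformly local space $L^2_{\rm ul}$, on $(0,T)$ or on $\R$, and let $m\ge1$. If $U\in\mathcal Y(\X^2)$ and $W_*=U+\K*U\in\mathcal Y(\V^m)$, then
\[
\|U\|_{\mathcal Y(\V^m)}\le C\big(\|W_*\|_{\mathcal Y(\V^m)}+\|U\|_{\mathcal Y(\X^2)}\big),
\]
with $C$ independent of $T$.
\end{lemma}

\begin{proof}
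The boundary component satisfies $v=K_\Gamma^{-1}\big(W_*|_\Gamma+(k_\Gamma-k_\Omega)*\mathrm Jv\big)$. Since $\mathrm J$ gains one derivative, $m$ iterations bound $v$ in $\mathcal Y(H^m(\Gamma))$. This bounds $\mathrm LU$ in $\mathcal Y(\V^m)$, and $U=K_\Omega^{-1}\big(W_*-(k_\Gamma-k_\Omega)*\mathrm LU\big)$.
\end{proof}

\section{Weighted inequalities for convex kernels}\label{s:kernels}

Since the kernels may decay slowly, we localize in time with a weight adapted to them.

\begin{lemma}\label{l:weight}
Let $0\le b\in L^1(\R_+)$ and $\varepsilon\in(0,1]$. There is a positive $\rho\in W^{1,1}(\R)$ such that
\begin{equation}\label{rho}
|\rho'|\le\varepsilon\rho,\qquad\int_0^\infty b(s)|\rho(t+s)-\rho(t)|\,ds\le\varepsilon\rho(t)\quad\text{for all }t .
\end{equation}
If $b$ has a finite exponential moment, then $\rho(t)=e^{-\delta|t|}$ has these properties for all small $\delta>0$.
\end{lemma}

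\begin{proof}
Choose $s_0$ with $\int_{s_0}^\infty b\le\varepsilon/8$, and let $(\mathcal Ty)(t)=\frac4\varepsilon\int_{s_0}^\infty b(s)y(t+s)\,ds$. This operator has norm at most $1/2$ on $L^1$ and on $L^\infty$. The function $\rho=\sum_{i\ge0}\mathcal T^ie^{-\delta|\cdot|}$ satisfies $|\rho'|\le\delta\rho$ and $\mathcal T\rho\le\rho$. Splitting the integral in \eqref{rho} at $s_0$, we bound it by
\[
\big((e^{\delta s_0}-1)\|b\|_{L^1}+\varepsilon/4+\varepsilon/8\big)\rho(t),
\]
which suffices for small $\delta$. For $\rho=e^{-\delta|t|}$ the integral is at most $\rho(t)\int b(s)(e^{\delta s}-1)\,ds$.
\end{proof}

Let $\langle\cdot,\cdot\rangle_\rho$ and $\|\cdot\|_\rho$ be the scalar product and norm of $L^2_\rho=L^2((-\infty,0),\rho\,dt)$. Functions may take values in a Hilbert space. By \eqref{rho},
\begin{equation}\label{w1}
\int_0^\infty b(s)\rho(t+s)\,ds\le(\|b\|_{L^1}+1)\rho(t).
\end{equation}
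Hence convolution with any kernel $q$ such that $|q|\le b$ is bounded on $L^2_\rho$. Moreover,
\begin{equation}\label{w2}
\inf_{\sigma\in\R}\operatorname{Re}\hat q(\mathrm i\sigma)\ge c\quad\Longrightarrow\quad\langle q*y,y\rangle_\rho\ge\big(c-\sqrt{\varepsilon\|b\|_{L^1}}\big)\|y\|_\rho^2 .
\end{equation}
To see this, apply Plancherel's theorem to $\tilde y=\sqrt\rho\,y\,\mathbf 1_{\{t<0\}}$. The commutator is controlled by $(\sqrt{\rho_1}-\sqrt{\rho_2})^2\le|\rho_1-\rho_2|$, which gives
\begin{align*}
\int_{-\infty}^0|\sqrt\rho\,(q*y)-q*\tilde y|^2dt
&\le\|b\|_{L^1}\int_{-\infty}^0|y(t)|^2\int_0^\infty b(s)|\rho(t+s)-\rho(t)|\,ds\,dt\\
&\le\varepsilon\|b\|_{L^1}\|y\|_\rho^2 .
\end{align*}

We now define the scalar products. Let
\begin{equation}\label{j}
j_S(s)=2k_S(s)\exp\Big(2\int_s^\infty k_S\Big),\quad\text{so that}\quad j_S(s)=2k_S(s)\Big(1+\int_s^\infty j_S\Big).
\end{equation}
This function is summable. With $\delta_sy(t)=y(t)-y(t-s)$, put
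\begin{equation}\label{bracket}
[y,w]_S=\langle y,w\rangle_\rho+\int_0^\infty j_S(s)\langle\delta_sy,\delta_sw\rangle_\rho\,ds .
\end{equation}
If $b\ge j_S$, then \eqref{w1} shows that this scalar product is equivalent to $\langle\cdot,\cdot\rangle_\rho$.

\begin{lemma}\label{l:key}
Let $\rho$ satisfy \eqref{rho} with $b\ge j_S$. Then
\[
[K_Sy,\phi(y)]_S\ge0
\]
for every bounded measurable $y:(-\infty,0)\to\R$ and every continuous nondecreasing $\phi:\R\to\R$ with $\phi(0)=0$.
\end{lemma}

\begin{proof}
We drop the index $S$. The variables $t,t',\tau$ range over $(-\infty,0)$. Let
\[
\mathsf j(t,\tau)=j(|t-\tau|)\rho(\max\{t,\tau\}),\qquad D(t)=\rho(t)+\int\mathsf j(t,\tau)\,d\tau .
\]
Then $D\le C\rho$ by \eqref{w1}, so all the integrals below converge absolutely. We have
\begin{equation}\label{gram}
[w,y]=\int y\,\mathcal Gw\,dt,\qquad \mathcal Gw(t)=D(t)w(t)-\int\mathsf j(t,\tau)w(\tau)\,d\tau .
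\end{equation}
Consequently $\mathcal GKy(t)=D(t)y(t)-\int\Pi(t,t')y(t')\,dt'$, where
\[
\Pi(t,t')=\mathsf j(t,t')+\int\mathsf j(t,\tau)k(\tau-t')\,d\tau-D(t)k(t-t').
\]

We claim that $\Pi\ge0$. This is clear for $t'>t$. For $t'=t-r$ with $r>0$,
\begin{align*}
\Pi(t,t')={}&\rho(t)\big(j(r)-k(r)\big)+\rho(t)\int_0^\infty j(s)\big(k(r-s)-k(r)\big)ds\\
&+\int_0^{-t}j(s)\rho(t+s)\big(k(r+s)-k(r)\big)ds .
\end{align*}
Since $-k(r)\le k(r+s)-k(r)\le0$, extending the last integral to $(0,\infty)$ can only decrease it. By \eqref{rho}, replacing $\rho(t+s)$ with $\rho(t)$ then costs at most $\rho(t)k(r)$. Therefore
\[
\frac{\Pi(t,t')}{\rho(t)}\ge j(r)-2k(r)+\int_0^\infty j(s)\big(k(r+s)+k(r-s)-2k(r)\big)ds .
\]
The second difference is nonnegative for $s<r$ by convexity, and it is at least $-2k(r)$ for $s>r$. So the right-hand side is at least $j(r)-2k(r)(1+\int_r^\infty j)$, which vanishes by \eqref{j}. This proves the claim.

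Next, $\mathcal GK1=(1+\kappa)\rho\ge0$. Also, for every bounded $y\ge0$ we have $\int\mathcal GKy\,dt=[Ky,1]=\int\rho\,Ky\,dt\ge0$. These two facts say that, almost everywhere,
\begin{equation}\label{sums}
\int\Pi(t,t')\,dt'\le D(t),\qquad\int\Pi(t,t')\,dt\le D(t').
\end{equation}
Let $\Psi(s)=\int_0^s\phi$ and $\Psi_*(s)=s\phi(s)-\Psi(s)$. Both are nonnegative, and $\phi(s)s'\le\Psi_*(s)+\Psi(s')$ by convexity of $\Psi$. From $\Pi\ge0$ and \eqref{sums} we obtain
\[
\iint\Pi(t,t')\phi(y(t))y(t')\,dt'dt\le\int D\big(\Psi_*(y)+\Psi(y)\big)dt=\int D\,y\,\phi(y)\,dt,
\]
which is the assertion.
\end{proof}

To treat the two kernels together, let $q=k_\Omega-r_\Gamma-k_\Omega*r_\Gamma$, so that $K_\Omega K_\Gamma^{-1}y=y+q*y$. Put $c_1=(1+\kappa_\Gamma)^{-2}$, and choose the weight in \eqref{bracket} by Lemma \ref{l:weight} with
\begin{equation}\label{choice}
b=|q|+\sum_S\big(k_S+\mu_S+j_S+|r_S|\big),\qquad\sqrt{\varepsilon\|b\|_{L^1}}\le c_1/2 .
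\end{equation}

\begin{lemma}\label{l:two}
With the choice \eqref{choice}, there are $c,C>0$ such that, for $y\in L^2_\rho$,
\begin{gather}
c\|y\|_\rho^2\le[K_Sy,K_Sy]_S\le C\|y\|_\rho^2,\label{equiv}\\
[K_\Omega y,K_\Gamma y]_\Gamma\ge c\|y\|_\rho^2.\label{cross}
\end{gather}
If $y\in H^1(-\infty,0)$ vanishes near $-\infty$, then also
\begin{equation}\label{deriv}
[K_Sy,y']_S\ge-C\|y\|_\rho^2 .
\end{equation}
\end{lemma}

\begin{proof}
Both $K_S$ and $K_S^{-1}$ are bounded on $L^2_\rho$, which gives \eqref{equiv}.

By \eqref{phase}, the numbers $\hat k_\Omega(\mathrm i\sigma)$ and $\hat k_\Gamma(\mathrm i\sigma)$ lie in the same closed quadrant of the right half-plane. Hence, on the imaginary axis,
\[
\operatorname{Re}(1+\hat q)=\frac{\operatorname{Re}\big((1+\hat k_\Omega)\overline{(1+\hat k_\Gamma)}\big)}{|1+\hat k_\Gamma|^2}\ge c_1 .
\]
By \eqref{w2}, $\langle w+q*w,w\rangle_\rho\ge\frac{c_1}2\|w\|_\rho^2$ for all $w\in L^2_\rho$. Apply this to $w=K_\Gamma y$ and to each $\delta_sK_\Gamma y$. Since $\delta_s$ commutes with convolution, we get $[K_\Omega y,K_\Gamma y]_\Gamma\ge\frac{c_1}2[K_\Gamma y,K_\Gamma y]_\Gamma$, and \eqref{cross} follows.

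For \eqref{deriv}, let $w=K_Sy$, so that $y'=w'-k_S(0)y+\mu_S*y$. The last two terms are bounded in $L^2_\rho$ by $C\|y\|_\rho$. An integration by parts gives $\langle w,w'\rangle_\rho\ge-\frac12\|w\|_\rho^2$, because the boundary term at $t=0$ is nonnegative and $|\rho'|\le\rho$. The same holds for $\delta_sw$. Thus $[w,w']_S\ge-\frac12[w,w]_S$.
\end{proof}

\section{Well-posedness and strong solutions}\label{s:wp}

\begin{definition}
A datum $z\in\HH$ is \emph{bounded} if $U_0\in\X^\infty$ and
\[
\int_0^\infty\big(\mu_\Omega\|\eta_0\|_{L^\infty(\Omega)}+\mu_\Gamma\|\xi_0\|_{L^\infty(\Gamma)}\big)ds<\infty .
\]
A \emph{bounded solution} of Problem \textbf{P} on $[0,T]$ is a function
\[
U\in L^2(0,T;\V^1)\cap H^1(0,T;\V^{-1})\cap L^\infty(0,T;\X^\infty)
\]
that satisfies \eqref{V} and $U(0)=U_0$. Its history is given by \eqref{rep}.
\end{definition}

Truncation shows that bounded data are dense in $\HH$. If $d\le3$, every $z\in\V^2\times\M^2$ is bounded. We begin with an energy estimate and a scalar comparison argument.

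\begin{lemma}\label{l:energy}
Let $\theta\in(0,1]$, and let $\rho$ satisfy \eqref{rho} with $b=k_\Omega+k_\Gamma$ and $\varepsilon$ small enough in terms of $\theta$. Suppose that $Y\in L^2(0,T;\V^1)\cap H^1(0,T;\V^{-1})$ solves
\[
\pt Y+\sum_S\A_SK_SY=G-\A Z,\qquad Y(0)=Y_0,
\]
where $Z$ is generated by $\Phi_0$, and that $\langle G,Y\rangle\le(1-\theta)\|Y\|_{\V^1}^2+\gamma(t)$ with $\gamma\ge0$. Then
\begin{align}\label{energy}
&\|Y(t)\|_{\X^2}^2+\int_0^t\rho(s-t)\|Y(s)\|_{\V^1}^2ds\\
&\qquad\le C\rho(-t)\|(Y_0,\Phi_0)\|_\HH^2+C\int_0^t\rho(s-t)\gamma(s)\,ds,\notag
\end{align}
with $C$ independent of $T$.
\end{lemma}

\begin{proof}
Pair the equation with $\rho(s-t)Y(s)$ and integrate over $(0,t)$. By \eqref{phase} and \eqref{w2}, applied with the scalar products $a_S$, the diffusion terms contribute at least
\[
\big(1-\sqrt{\varepsilon\|b\|_{L^1}}\big)\int_0^t\rho(s-t)\|Y\|_{\V^1}^2ds .
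\]
Integrating the time derivative by parts produces the boundary terms and an error of at most $\frac\varepsilon2\int_0^t\rho(s-t)\|Y\|_{\X^2}^2ds$. For small $\varepsilon$ both errors are absorbed. The term with $Z$ is handled by Young's inequality, since \eqref{Z1} and \eqref{w1} give
\[
\int_0^t\rho(s-t)\|Z(s)\|_{\V^1}^2ds\le C\rho(-t)\|\Phi_0\|_{\M^1}^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:comp}
Let $F_0$ have continuous nondecreasing components vanishing at $0$. Let $W\in C([t_1,t_2];\X^2)\cap L^2(t_1,t_2;\V^1)$ be bounded and solve $\pt W+\A W+F_0(W-\zeta)=G$, where $|\zeta|\le m$ and $G\in L^1(t_1,t_2;\X^\infty)$. Then
\[
|W(t)|\le m+e^{-(t-t_1)\A}|W(t_1)|+\int_{t_1}^t\|G(s)\|_{\X^\infty}ds .
\]
\end{lemma}

\begin{proof}
Call the right-hand side $Y$. Since $\A1\ge0$, we have $\pt Y+\A Y\ge|G|$. On the set where $W>Y$ we have $F_0(W-\zeta)\ge0$. Testing the inequality for $W-Y$ with $(W-Y)_+$ gives $W\le Y$. The argument for $-W$ is the same.
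\end{proof}

\begin{theorem}\label{t:wp}
\textup{(i)} For every bounded datum and every $H\in L^\infty_{\rm loc}([0,\infty);\X^\infty)$, Problem \textbf{P} has a unique global bounded solution. For $H=0$, the maps $\Sg(t)z=(U(t),\Phi^t)$ satisfy
\begin{equation}\label{lip}
\|\Sg(t)z_1-\Sg(t)z_2\|_\HH+\|U_1-U_2\|_{L^2(0,t;\V^1)}\le Ce^{Ct}\|z_1-z_2\|_\HH ,
\end{equation}
and they extend uniquely to a continuous semigroup on $\HH$.

\textup{(ii)} If in addition $z\in\V^2\times\M^2$ and $H\in L^\infty(0,T;\V^1)$, then
\[
U\in L^\infty(0,T;\V^2),\qquad\pt U\in L^\infty(0,T;\X^2),\qquad\Phi\in L^\infty(0,T;\M^2).
\]
The first two norms are at most $Q(R)$, with $Q$ independent of $T$, whenever
\[
\|z\|_{\V^2\times\M^2}+\|H\|_{L^\infty(0,T;\V^1)}+\|U\|_{L^\infty(0,T;\X^\infty)}\le R .
\]
\end{theorem}

\begin{proof}
\step1 (Existence) Fix $T$. Continue $F_S$ linearly outside a large interval, so that it becomes globally Lipschitz and still satisfies \eqref{F}. The variation of constants formula for \eqref{W} is the fixed point equation
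\[
U(t)=-\zeta(t)+e^{-t\A}(U_0+Z(0))+\int_0^te^{-(t-s)\A}\big(H+\pt\zeta-F(U)\big)ds .
\]
By Lemma \ref{l:L} and \eqref{Z2}, the right-hand side maps $L^\infty(0,T;\X^\infty)$ into itself. Its values at two functions $U_1,U_2$ differ at time $t$ by at most $C\int_0^t\|U_1-U_2\|_{\X^\infty}ds$, so there is a fixed point. Linear theory gives $W\in C([0,T];\X^2)\cap L^2(0,T;\V^1)$, and Lemma \ref{l:inv} shows that $U$ is a bounded solution of the modified problem.

Apply Lemma \ref{l:comp} with $F_0(U)=F(U)-F(0)+\ell U$ and $G=H-F(0)+\ell U+\pt\zeta$. This gives
\[
\|U(t)\|_{\X^\infty}\le C_T+C\int_0^t\|U(s)\|_{\X^\infty}ds,
\]
with constants independent of the modification of $F$. By Gronwall's lemma, the modification is inactive if the interval is large enough. The same proof works when a term $\ell P_NU$ is added to the left of \eqref{V}; we shall use this later.

\step2 (Continuous dependence) Apply Lemma \ref{l:energy} to $Y=U_1-U_2$, with $\gamma=\ell\|Y\|_{\X^2}^2$. The weight satisfies $\rho(0)e^{-t}\le\rho(s-t)\le C$ for $0\le s\le t$. Gronwall's lemma and \eqref{rep} then give uniqueness and \eqref{lip}. The extension to $\HH$ follows by density.

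\step3 (Regularity) All bounds in this step depend only on $R$. Write $W=W_1+W_2$, where
\[
W_1=e^{-t\A}W(0)+\int_0^te^{-(t-s)\A}Z'\,ds,\qquad W_2=\int_0^te^{-(t-s)\A}\big(G_1-F(U)\big)ds
\]
and $G_1=H+\K(0)U+\K'*U$. By \eqref{Z2}, $Z$ and $W_1$ are bounded in $L^\infty(\V^2)$. Since $G_1-F(U)$ is bounded in $L^\infty(\X^2)$, the function $W_2$ is bounded in $L^\infty(\V^1)\cap L^2_{\rm ul}(\V^2)$. Lemma \ref{l:inv} bounds $U$, and hence $G_1$, in $L^\infty(\V^1)$. The identity $\pt U=H-\A W-F(U)$ bounds $\pt U$ in $L^2_{\rm ul}(\X^2)$. As $U$ is bounded, $F(U)$ is bounded in $C^{1/2}([0,T];\X^2)$.

Now $\A e^{-t\A}$ has norm at most $Ct^{-1/2}e^{-ct}$ from $\V^1$ to $\X^2$, and at most $Ct^{-1}e^{-ct}$ on $\X^2$. We use the first bound for $G_1$, and the second for $F(U(s))-F(U(t))$. The remaining contribution to $\A W_2$ is $-(I-e^{-t\A})F(U(t))$. Hence $W_2$ is bounded in $L^\infty(\V^2)$. Lemma \ref{l:inv} and the equation give the bounds on $U$ and $\pt U$, and \eqref{rep} gives the assertion on $\Phi$.
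\end{proof}

\begin{remark}
Under the hypotheses of \cite{GS}, bounded solutions are weak solutions in the sense of that paper. By the continuous dependence estimate proved there, $\Sg(t)$ is the semigroup of weak solutions. For $d=3$, part (ii) is the regularity asked for at the end of \cite{GS}. It requires no growth condition, no exponential decay of the kernels, and no differentiability of $\Phi_0$ in $s$.
\end{remark}

\section{The maximum principle}\label{s:max}

The supremum bound in the last proof grows exponentially with $T$. Our main result removes this dependence.

\begin{theorem}\label{t:max}
Assume \eqref{K}, \eqref{F} and $F(0)=0$. Let $U$ be the bounded solution of Problem \textbf{P} with $z=0$ and $H\in L^\infty(0,T;\X^\infty)$. Then
\begin{equation}\label{max}
\|U\|_{L^\infty(0,T;\X^\infty)}\le C\big(\|H\|_{L^\infty(0,T;\X^\infty)}+\|U\|_{L^\infty(0,T;\X^2)}\big).
\end{equation}
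The constant depends only on $\Omega,\omega,\nu,\alpha,\beta,k_\Omega,k_\Gamma$ and $\ell$. If $\ell=0$, the last term can be omitted.
\end{theorem}

\begin{proof}
Let $m_0$ be the sum of the two norms on the right of \eqref{max}. We use the weight \eqref{choice}.

\step1 (A localized inequality) Since $Z=0$ and $W(0)=0$, equation \eqref{W} gives $W\in H^1(0,T;\X^2)$, and hence $U\in H^1(0,T;\X^2)$. Extend $U$ and $H$ by zero to negative times; \eqref{V} continues to hold. Fix $t_0\in(0,T]$ and translate $t_0$ to the origin. Then $u\in H^1(\Omega;L^2_\rho)$, and its trace is $v\in H^1(\Gamma;L^2_\rho)$. Set
\[
M=m_0^2+\operatorname*{ess\,sup}_{x\in\Omega}\|u(x,\cdot)\|_\rho^2+\operatorname*{ess\,sup}_{x\in\Gamma}\|v(x,\cdot)\|_\rho^2 ,
\]
which is finite because $U$ is bounded. Define
\[
\Theta_\Omega=[K_\Omega u,K_\Omega u]_\Omega\quad\text{in }\Omega,\qquad\Theta_\Gamma=[K_\Gamma v,K_\Gamma v]_\Gamma\quad\text{on }\Gamma .
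\]
These functions belong to $H^1\cap L^\infty$. By \eqref{equiv},
\begin{equation}\label{Theta}
\|\Theta_S\|_{L^1}\le Cm_0^2,\quad \tr\Theta_\Omega\le C\Theta_\Gamma,\quad M\le m_0^2+C\sum_S\|\Theta_S\|_{L^\infty}.
\end{equation}

Fix $S$ and $0\le\varphi\in C^\infty(\overline\Omega)$. Let $\mathcal G_S$ be the operator in \eqref{gram}. It acts in time only, so $\varphi\,\mathcal G_SK_SU$ takes values in $\V^1$. We pair \eqref{V} with this function and integrate over $t<0$.

Consider first the terms without spatial derivatives. Apply Lemma \ref{l:key} with $\phi(s)=F_\Omega(s)+\ell s$, together with \eqref{deriv}. At almost every $x\in\Omega$ we get
\[
[H-\pt u-F_\Omega(u)-\alpha\omega K_\Omega u,\;K_Su]_S\le CM .
\]
The corresponding inequality holds on $\Gamma$, with $v$, $F_\Gamma$ and $\beta\nu K_\Gamma v$. Note that both are valid for \emph{either} value of $S$. Therefore
\begin{align}\label{local}
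&\omega\int_\Omega[K_\Omega\nabla u,\nabla(\varphi K_Su)]_S+\nu\int_\Gamma[K_\Gamma\nabla_\Gamma v,\nabla_\Gamma(\varphi K_Sv)]_S\\
&\qquad\le CM\Big(\int_\Omega\varphi+\int_\Gamma\varphi\Big).\notag
\end{align}

\step2 (The interior) Take $S=\Omega$ and $\varphi\in C_c^\infty(\Omega)$. The scalar product is symmetric, so
\[
[K_\Omega\nabla u,\nabla(\varphi K_\Omega u)]_\Omega=\varphi\,[K_\Omega\nabla u,K_\Omega\nabla u]_\Omega+\tfrac12\nabla\Theta_\Omega\cdot\nabla\varphi .
\]
Thus \eqref{local} gives $-\Delta\Theta_\Omega\le CM$ in $\Omega$. Let $m=\|\tr\Theta_\Omega\|_{L^\infty(\Gamma)}$. By Kato's inequality, $\vartheta=(\Theta_\Omega-m)_+\in H^1_0(\Omega)$ also satisfies $-\Delta\vartheta\le CM$. Comparison with the Dirichlet heat flow gives $\vartheta\le e^{\delta\Delta}\vartheta+CM\delta$ for every $\delta>0$. Since $e^{\delta\Delta}$ maps $L^1$ into $L^\infty$, \eqref{Theta} yields
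\begin{equation}\label{int}
\|\Theta_\Omega\|_{L^\infty}\le C\|\Theta_\Gamma\|_{L^\infty}+CM\delta+C_\delta m_0^2 .
\end{equation}

\step3 (The boundary) Take $S=\Gamma$ and $\varphi=\psi^2$ with $\psi\in C^\infty(\overline\Omega)$. The interior term in \eqref{local} now involves both kernels. By \eqref{cross} and Young's inequality,
\begin{align*}
[K_\Omega\nabla u,\nabla(\psi^2K_\Gamma u)]_\Gamma&\ge c\psi^2\|\nabla u\|_\rho^2-C|\psi||\nabla\psi|\,\|\nabla u\|_\rho\|u\|_\rho\\
&\ge-CM|\nabla\psi|^2 .
\end{align*}
The surface term is expanded as in Step 2. We obtain
\begin{equation}\label{surf}
\int_\Gamma\nabla_\Gamma\Theta_\Gamma\cdot\nabla_\Gamma(\psi^2)\le CM\|\psi\|_{H^1(\Omega)}^2 .
\end{equation}
If $\psi$ is an extension $\mathrm E\xi$, the right-hand side involves only half a derivative of $\xi$. This is what makes the interior a lower order perturbation.

Let $p_0$ be smooth and positive on $\Gamma$ with $\int_\Gamma p_0=1$, and let $p_\tau=e^{\tau\Delta_\Gamma}p_0$. On the closed manifold $\Gamma$, the Li--Yau inequality \cite{LY} states that
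\[
\frac{|\nabla_\Gamma p_\tau|^2}{p_\tau}-2\partial_\tau p_\tau\le\frac C\tau\,p_\tau\qquad(0<\tau\le1),
\]
with $C$ depending only on $\Gamma$. Integrating over $\Gamma$ gives $\|\sqrt{p_\tau}\|_{H^1(\Gamma)}^2\le C/\tau$. Hence $\psi=\mathrm E\sqrt{p_\tau}$ satisfies
\[
\|\psi\|_{H^1(\Omega)}^2\le C\|\sqrt{p_\tau}\|_{H^{1/2}(\Gamma)}^2\le C\|\sqrt{p_\tau}\|_{L^2(\Gamma)}\|\sqrt{p_\tau}\|_{H^1(\Gamma)}\le C\tau^{-1/2}.
\]
With this choice, \eqref{surf} becomes $-\frac d{d\tau}\int_\Gamma\Theta_\Gamma p_\tau\le CM\tau^{-1/2}$. Integrate over $(0,\delta)$ with $\delta\le1$, use $\|p_\delta\|_{L^\infty}\le C_\delta$, and take the supremum over $p_0$. This gives
\begin{equation}\label{bd}
\|\Theta_\Gamma\|_{L^\infty}\le CM\sqrt\delta+C_\delta m_0^2 .
\end{equation}

\step4 (The pointwise bound) By \eqref{Theta}, \eqref{int} and \eqref{bd}, we have $M\le CM\sqrt\delta+C_\delta m_0^2$. Choosing $\delta$ small gives $M\le Cm_0^2$. Return to the original time variable. Since $\rho$ is bounded below on $[-1,0]$, for every $t_0\le T$ we have
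\[
\int_{t_0-1}^{t_0}|U(x,t)|^2dt\le Cm_0^2\quad\text{for almost every $x$ in $\Omega$ and in $\Gamma$}.
\]
As $\sum_{i\ge0}k_S(i)<\infty$, it follows that $\|k_S*U(t)\|_{\X^\infty}\le Cm_0$. By Lemma \ref{l:L}, $\|\zeta(t)\|_{\X^\infty}\le Cm_0$ for all $t\le T$.

Let $m_1$ be the left-hand side of \eqref{max}. Apply Lemma \ref{l:comp} on $[t-\delta,t]$, with $F_0(U)=F(U)+\ell U$ and $G=H+\ell U+\pt\zeta$. Here $\|G\|_{\X^\infty}\le m_0+Cm_1$ and $\|W(t-\delta)\|_{\X^2}\le Cm_0$. Since $e^{-\delta\A}$ maps $\X^2$ into $\X^\infty$, we get
\[
\|U(t)\|_{\X^\infty}\le\|W(t)\|_{\X^\infty}+Cm_0\le C_\delta m_0+C\delta m_1 .
\]
A small $\delta$ gives \eqref{max}.

If $\ell=0$, then $\langle H-F(U),U\rangle\le\frac12\|U\|_{\V^1}^2+C\|H\|_{\X^2}^2$. Lemma \ref{l:energy} then bounds $\|U\|_{L^\infty(0,T;\X^2)}$ by $C\|H\|_{L^\infty(0,T;\X^\infty)}$.
\end{proof}

\section{Asymptotic regularity and attractors}\label{s:attr}

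In this section we also assume that, for some $\theta\in(0,\frac12]$ and $c_0\ge0$,
\begin{equation}\label{D}
\|U\|_{\V^1}^2+\langle F(U),U\rangle\ge\theta\|U\|_{\V^1}^2-c_0\quad\text{for all }U\in\V^1\cap\X^\infty .
\end{equation}
This is the coercivity that is derived in \cite{GS} from the dissipation or balance conditions. It holds, for example, if $f(s)/s$ and $g(s)/s$ have positive lower limits as $|s|\to\infty$.

From now on $\rho$ is the weight of Lemma \ref{l:energy} corresponding to $\theta/2$. Note that $\rho(-t)\to0$ as $t\to\infty$. We fix $N$ with $\lambda_{N+1}\ge2\ell$. Then, for bounded $U_1,U_2\in\V^1$ and $Y=U_1-U_2$,
\begin{equation}\label{modes}
-\langle F(U_1)-F(U_2),Y\rangle\le\tfrac12\|Y\|_{\V^1}^2+\ell\|P_NY\|_{\X^2}^2 .
\end{equation}

\begin{lemma}\label{l:zero}
If $z=0$ and $\|H\|_{L^\infty(\R_+;\X^\infty)}\le R$, then $\|U(t)\|_{\X^\infty}\le Q(R)$ for all $t\ge0$. If also $\|H\|_{L^\infty(\R_+;\V^1)}\le R$, then $U$ is bounded by $Q(R)$ in $L^\infty(\R_+;\V^2)$, and so is $\pt U$ in $L^\infty(\R_+;\X^2)$.
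\end{lemma}

\begin{proof}
By \eqref{D}, Lemma \ref{l:energy} applies with $\gamma=c_0+CR^2$, and it bounds $U$ in $L^\infty(\R_+;\X^2)$. Apply Theorem \ref{t:max} with $F-F(0)$ and $H-F(0)$ in place of $F$ and $H$. Then apply Theorem \ref{t:wp}(ii).
\end{proof}

An irregular initial history keeps acting on the solution through $Z$. One can therefore expect smoothing only asymptotically.

\begin{theorem}\label{t:asym}
Assume \eqref{K}, \eqref{F} and \eqref{D}, and let $H=0$.

\textup{(i)} If $U_0\in C^2(\overline\Omega)$ and $\int_0^\infty(\mu_\Omega\|\eta_0\|_{C^2(\overline\Omega)}+\mu_\Gamma\|\xi_0\|_{C^2(\Gamma)})\,ds<\infty$, then
\[
\sup_{t\ge0}\|U(t)\|_{\X^\infty}<\infty .
\]

\textup{(ii)} There is a bounded set $\mathbb B\subset\X^\infty\cap\V^2$ such that, for every $z\in\HH$,
\[
\dist_{\X^2}(U(t),\mathbb B)^2\le Q(\|z\|_\HH)\,\rho(-t)\quad\text{for all }t\ge0 .
\]
\end{theorem}

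\begin{proof}
(i) Set $U(t)=(1+t)U_0$ on $[-1,0]$. The extended function solves Problem \textbf{P} with zero datum at $t=-1$ and a certain heat supply. This supply is bounded in $\X^\infty$ on $(-1,0)$, because $\A_SU_0\in\X^\infty$. For $t>0$ it equals
\[
-\A Z(t)+\sum_S\Big(\int_{-1}^0k_S(t-s)(1+s)\,ds\Big)\A_SU_0,
\]
which is bounded as well. Lemma \ref{l:zero} applies.

(ii) We compare $U$ with a solution that starts from rest and is steered towards $U$ through finitely many modes. This device is borrowed from continuous data assimilation \cite{AOT}.

By density we may assume that $z$ is bounded. Let $\|z\|_\HH\le R$, and choose $t_0=t_0(R)$ such that $\rho(-t)R^2\le1$ for $t\ge t_0$. Let $\widetilde U=0$ on $[0,t_0]$. For $t\ge t_0$, let $\widetilde U$ solve Problem \textbf{P} with zero datum at $t_0$ and heat supply
\[
\widetilde H=\ell P_N(U-\widetilde U).
\]
It exists by Step 1 of the proof of Theorem \ref{t:wp}. The difference $Y=U-\widetilde U$ solves the equation of Lemma \ref{l:energy} on $(0,\infty)$, with datum $z$ and
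\[
G=-F(U)\quad(t<t_0),\qquad G=F(\widetilde U)-F(U)-\ell P_NY\quad(t>t_0).
\]
By \eqref{D} and \eqref{modes} we may take $\gamma=c_0\mathbf 1_{(0,t_0)}$. Thus
\begin{equation}\label{shadow}
\|Y(t)\|_{\X^2}^2+\int_0^t\rho(s-t)\|Y\|_{\V^1}^2ds\le C\rho(-t)R^2+Cc_0\int_0^{t_0}\rho(s-t)\,ds .
\end{equation}
For $t\ge t_0$ the right-hand side is bounded independently of $R$. So there is $R_*$, independent of $z$, such that $\widetilde H$ has norm at most $R_*$ in $L^\infty(\X^\infty\cap\V^1)$.

Let $\mathcal B_0\subset\HH$ be the set of all states $(U(t),\Phi^t)$, $t\ge0$, reached from the zero datum with a heat supply obeying this bound. Let $\mathbb B$ be the set of their first components. It is bounded in $\X^\infty\cap\V^2$ by Lemma \ref{l:zero}, and it contains $\widetilde U(t)$ for every $t$. Finally, $\rho(s-t)\le e^{t_0}\rho(-t)$ for $0\le s\le t_0$. Hence the right-hand side of \eqref{shadow} is at most $Q(R)\rho(-t)$.
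\end{proof}

We turn to attraction in the whole energy space. The relevant condition on the kernels is that, for some $C,\delta>0$,
\begin{equation}\label{fade}
\mu_S(s+t)\le Ce^{-\delta t}\mu_S(s)\quad\text{for all }s,t>0\text{ and }S\in\{\Omega,\Gamma\}.
\end{equation}
It is weaker than the inequality $\mu_S'+\delta\mu_S\le0$ assumed in \cite{Sh2}, and it allows flat zones and jumps. Chepyzhov and Pata \cite{CP} showed that it is necessary for exponential stability in linear viscoelasticity. Step 1 below is a nonlinear version of their observation.

\begin{theorem}\label{t:attr}
Assume \eqref{K}, \eqref{F} and \eqref{D}. The following are equivalent.
\begin{itemize}
\item[(a)] $\Sg(t)$ has a bounded absorbing set in $\HH$.
\item[(b)] Condition \eqref{fade} holds.
\item[(c)] There is a compact positively invariant set $\mathcal E\subset\HH$ of finite fractal dimension, bounded in $(\X^\infty\cap\V^2)\times\M^2$, such that for some $c>0$
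\[
\dist_\HH(\Sg(t)z,\mathcal E)\le Q(\|z\|_\HH)e^{-ct}\quad\text{for all }z\in\HH,\ t\ge0 .
\]
\end{itemize}
In this case $\Sg(t)$ has a global attractor $\mathcal A\subset\mathcal E$. If $f,g\in C^\infty(\R)$, the temperature of every complete trajectory in $\mathcal A$ belongs to $C^\infty(\overline\Omega\times\R)$. Each of its derivatives is bounded, uniformly over $\mathcal A$.
\end{theorem}

\begin{proof}
Clearly (c) implies (a).

\step1 (Necessity of \eqref{fade}) Assume (a). Choose $R_0$ and $T$ such that $\Sg(T)$ maps the closed ball of radius $4R_0$ into the ball of radius $R_0$. Fix $\Xi\in C^\infty(\overline\Omega)$, put $m(s)=\sum_S\mu_S(s)a_S(\Xi,\Xi)$, and let $m(s_0)>0$. The data
\[
z_i=(0,\Phi_i),\qquad\Phi_i=4R_0\sqrt{i/m(s_0)}\;\mathbf 1_{(s_0,s_0+1/i)}\,\Xi,
\]
have norm at most $4R_0$. The corresponding functions $Z_i$ are $O(i^{-1/2})$ in $L^\infty(\R_+;\V^1)$.

Apply Lemma \ref{l:energy} to the difference between the solutions with data $z_i$ and $0$, including $\A Z_i$ in $G$. By Gronwall's lemma, this difference tends to zero in $L^2(0,T;\V^1)$. By \eqref{rep}, the history of $\Sg(T)z_i-\Sg(T)0$ is therefore $\Phi_i(\cdot-T)+o(1)$. Its norm is at most $2R_0$. Letting $i\to\infty$ gives
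\[
m(s_0+T)\le\tfrac14m(s_0).
\]
This is also true, trivially, if $m(s_0)=0$.

Taking $\Xi\in C_c^\infty(\Omega)$ gives $\mu_\Omega(s+T)\le\frac14\mu_\Omega(s)$ for all $s>0$. Next take $\Xi=\mathrm Ee_i$, where $e_i$ are the eigenfunctions of $\mathrm C$. Then $a_\Omega(\Xi,\Xi)/a_\Gamma(\Xi,\Xi)\to0$, and we obtain the same inequality for $\mu_\Gamma$. Iteration and monotonicity give \eqref{fade}.

\step2 (A regular attracting set) Assume (b). Then $\int_y^\infty s\mu_S(s)\,ds\le Ce^{-\delta y/2}$, and we may take $\rho(t)=e^{-\delta_0|t|}$ with $\delta_0\le\delta/2$ small. By \eqref{rep} and the Cauchy--Schwarz inequality, the history generated by a function $Y$ and an initial history $\Phi_0$ satisfies
\[
\|\Phi^t\|_{\M^1}^2\le Ce^{-\delta t}\|\Phi_0\|_{\M^1}^2+C\int_0^te^{-\delta_0(t-s)}\|Y(s)\|_{\V^1}^2ds .
\]
Thus the left-hand sides of \eqref{energy} and \eqref{shadow} may be replaced by $\|(Y(t),\Phi^t)\|_\HH^2$. Let $\mathcal B$ be the closure of $\mathcal B_0$ in $\HH$. Then \eqref{shadow} gives
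\begin{equation}\label{attrB}
\dist_\HH(\Sg(t)z,\mathcal B)^2\le Q(\|z\|_\HH)e^{-\delta_0t}.
\end{equation}

The set $\mathcal B_0$ is positively invariant, because an admissible heat supply can be continued by zero. Along the solutions that define $\mathcal B_0$ we have $\Phi^t(s)=\int_0^sU(t-y)\,dy$ and $\pt\Phi^t(s)=U(t)-U(t-s)$. By Lemma \ref{l:zero}, $\mathcal B_0$ is therefore bounded in $(\X^\infty\cap\V^2)\times\M^2$, and $t\mapsto\Sg(t)z$ is Lipschitz in $\HH$, uniformly for $z\in\mathcal B_0$. All these properties pass to $\mathcal B$.

\step3 (The exponential attractor) Let $z_1,z_2\in\mathcal B_0$ and $Y=U_1-U_2$. By \eqref{modes} and Lemma \ref{l:energy}, for a fixed large $T$,
\begin{equation}\label{squeeze}
\|\Sg(T)z_1-\Sg(T)z_2\|_\HH\le\tfrac12\|z_1-z_2\|_\HH+C\|P_NY\|_{L^2(0,T;\X^2)}.
\end{equation}
Both solutions are uniformly bounded in $\X^\infty$, so $\|F(U_1)-F(U_2)\|_{\X^2}\le C\|Y\|_{\X^2}$. Applying $P_N$ to \eqref{V} and using \eqref{lip}, we see that $z\mapsto P_NU$ is Lipschitz from $\mathcal B_0$ into $H^1(0,T;P_N\X^2)$. On this space the $L^2$ norm is a compact seminorm. Both estimates extend to $\mathcal B$ by continuity.

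We use the following criterion \cite[Section 3.2]{Chu}, which develops the construction of \cite{EMZ}. Let $V$ map a closed bounded subset $\mathcal B$ of a Banach space into itself, and suppose that
\[
\|Vz_1-Vz_2\|\le\tfrac12\|z_1-z_2\|+|\mathcal Lz_1-\mathcal Lz_2|,
\]
where $\mathcal L$ is a Lipschitz map into a Banach space on which $|\cdot|$ is a compact seminorm. Then there is a compact set $\mathcal E_*\subset\mathcal B$ of finite fractal dimension, with $V\mathcal E_*\subset\mathcal E_*$, that attracts $V^i\mathcal B$ exponentially.

Take $V=\Sg(T)$ and $\mathcal E=\bigcup_{0\le t\le T}\Sg(t)\mathcal E_*$. The map $(t,z)\mapsto\Sg(t)z$ is Lipschitz on $[0,T]\times\mathcal B$. Hence $\mathcal E\subset\mathcal B$ is compact, positively invariant and finite dimensional, and it attracts $\mathcal B$ exponentially. As in \cite{FGMZ}, \eqref{lip} gives, for $\vartheta\in(0,1)$,
\[
\dist_\HH(\Sg(t)z,\mathcal E)\le Ce^{C\vartheta t}\dist_\HH\big(\Sg((1-\vartheta)t)z,\mathcal B\big)+Ce^{-c\vartheta t}.
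\]
For small $\vartheta$, this and \eqref{attrB} prove (c). A continuous semigroup with a compact attracting set has a global attractor contained in that set, so $\mathcal A\subset\mathcal E$ exists.

\step4 (Smoothness) On a complete trajectory in $\mathcal A$, formula \eqref{rep} gives $\Phi^t(s)=\int_0^sU(t-y)\,dy$. So \eqref{W} holds on $\R$ with $Z=H=0$, and
\[
W(t)=\int_{-\infty}^te^{-(t-s)\A}G(s)\,ds,\qquad G=\K(0)U+\K'*U-F(U).
\]
Let $\mathcal Y^m$ consist of the pairs whose $H^m$ norms on $\Omega\times(t,t+1)$ and $\Gamma\times(t,t+1)$ are bounded uniformly in $t$. By Step 2, $U$ is bounded and lies in $\mathcal Y^1$.

Suppose $U\in\mathcal Y^m$. Moser's composition inequality and Lemma \ref{l:L} give $G\in\mathcal Y^m$. Maximal $L^2$ regularity, applied to the time derivatives of the equation, gives $\pt^{m+1}W\in L^2_{\rm ul}(\X^2)$ and $\pt^mW\in L^2_{\rm ul}(\V^2)$. Now apply elliptic regularity to $\A\pt^iW=\pt^iG-\pt^{i+1}W$ for $i=m-1,\dots,0$. This yields $\pt^iW\in L^2_{\rm ul}(\V^{m+1-i})$ for all $i\le m$.

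By Lemma \ref{l:inv}, the same holds for $\pt^iU$. Moreover,
\[
\pt^{m+1}U=\pt^{m+1}W-\K(0)\pt^mU-\K'*\pt^mU\in L^2_{\rm ul}(\X^2).
\]
Thus $U\in\mathcal Y^{m+1}$. All bounds are uniform over $\mathcal A$, and the Sobolev embedding completes the proof.
\end{proof}

\section{Static boundary conditions and rough conductivities}\label{s:dir}

Smoothness of the domain and of the coefficients was needed to couple the two kernels and to obtain higher derivatives. With one kernel, the basic results hold without it.

Let $\Omega\subset\R^d$ be any bounded open set, and let $\mathbf a(x)$ be a bounded, measurable, symmetric and uniformly positive matrix. Let $\A=-\operatorname{div}(\mathbf a\nabla\,\cdot\,)$ with Dirichlet conditions, and consider
\begin{equation}\label{dir}
\pt u+\A u+\int_0^\infty k(s)\A u(t-s)\,ds+f(u)=H .
\end{equation}
Here we put $F=f$, $\X^p=L^p(\Omega)$, $\V^1=H^1_0(\Omega)$ with the norm $\langle\A u,u\rangle^{1/2}$, $\V^2=D(\A)$ and $\M^m=L^2_\mu(\R_+;\V^m)$.

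\begin{theorem}\label{t:dir}
Let $k$ satisfy \eqref{K}, and let $f\in C^1(\R)$ satisfy \eqref{F}. Then Theorems \ref{t:wp} and \ref{t:max} hold for \eqref{dir}. If \eqref{D} holds, so do Theorem \ref{t:asym}\textup{(ii)} and Theorem \ref{t:attr}, apart from the assertion of $C^\infty$ regularity.
\end{theorem}

\begin{proof}
Now $\K=kI$ and $Z(t)=\int_0^\infty\mu(t+s)\eta_0(s)\,ds$. Lemma \ref{l:L} is not needed, and Lemma \ref{l:inv} follows from $r\in L^1$. The operator $\A$ is positive and self-adjoint with compact resolvent. Its semigroup preserves positivity, is a contraction on $L^\infty$, and maps $L^1$ into $L^\infty$ for $t>0$ \cite{Dav}. In particular, the eigenfunctions are bounded. These are the only properties of $\A$ used in Section \ref{s:wp} and in the relevant parts of Section \ref{s:attr}. In Step 1 of the proof of Theorem \ref{t:attr}, any nonzero $\Xi\in C_c^\infty(\Omega)$ suffices.

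In the proof of Theorem \ref{t:max}, the function $\Theta=[Ku,Ku]$ belongs to $H^1_0(\Omega)$. Steps 1 and 2 give $\A\Theta\le CM$, and hence $\Theta\le e^{-\delta\A}\Theta+CM\delta$. Step 3 disappears, and Step 4 is unchanged.
\end{proof}

\begin{remark}
Suppose that \eqref{fade} holds, that $\liminf_{|s|\to\infty}f'(s)>-\lambda_1$, and that \eqref{dir} has a time-independent supply $h\in L^p(\Omega)$ with $p\ge2$ and $p>d/2$. Then $u_*=(1+\kappa)^{-1}\A^{-1}h$ is bounded. Subtracting $(u_*,su_*)$ from the state removes $h$ and replaces $f(s)$ by $f(u_*(x)+s)$, which satisfies \eqref{F} and \eqref{D}. Lemma \ref{l:key} is applied at each $x$ separately, so this dependence on $x$ is harmless.

We thus obtain an exponential attractor in $\HH$, bounded in $(L^\infty\cap D(\A))\times\M^2$. This covers the setting of \cite{CDGP} without the quintic restriction, and that of \cite{DP} without growth conditions or Sobolev regularity of the conductivity, in every dimension. Those papers also prove attraction in stronger norms, which we have not considered.
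\end{remark}

\begin{remark}
Condition \eqref{F} is essential to our argument. The balance condition of \cite{GS} also admits superlinear boundary sources, for which $g'$ is unbounded below. Such sources are not covered here. Neither is the Gurtin--Pipkin model, in which the instantaneous conductivity vanishes.
\end{remark}

\end{document}
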